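\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=20mm, bottom=20mm, left=20mm, right=20mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Dense graphs with rainbow four-cycles and the $(7,4)$-problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A B-coloring of a graph is a proper edge-coloring in which every $4$-cycle receives four distinct colors. Let $b(n)$ be the maximum number of edges of an $n$-vertex graph that has a B-coloring with at most $n$ colors. Whether $b(n)=o(n^2)$ is a question that goes back to Burr, Erd\H{o}s, Graham and S\'os, and a positive answer would imply the $(7,4)$-conjecture of Brown, Erd\H{o}s and S\'os. Behrend's construction gives $b(n)\ge n^2\exp(-O(\sqrt{\log n}))$. We show that the loss need only be polylogarithmic:
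$$b(n)=\Omega\left(n^2\Big(\frac{\log\log n}{\log n}\Big)^{7}\right).$$
We apply this bound to the maximal anti-Ramsey problem for complete bipartite graphs and to a one-sided version of the $(7,4)$-problem. In the construction, the translations of Behrend's method are replaced by small perturbations of random skew-symmetric orthogonal maps.
\end{abstract}

\section{Introduction}

\noindent Ever since Ruzsa and Szemer\'edi \cite{RS} turned the progression-free sets of Behrend \cite{Behrend} into dense hypergraphs, the density $\exp(-\Theta(\sqrt{\log n}))$ has been the benchmark for constructions in the problems of Brown, Erd\H{o}s and S\'os \cite{BES}. In this paper we consider a well-known graph version of their $(7,4)$-problem, and we show that there the benchmark is far from the truth: density $(\log n)^{-7}$ is attainable.

We first fix some notation. An $r$-graph is a family of $r$-subsets, called edges, of a finite vertex set. It is {\it linear} if no two edges share more than one vertex, and {\it $r$-partite} if the vertex set can be split into $r$ parts, each of which meets every edge exactly once. Let $f_r(n,v,e)$ be the largest size of an $r$-graph on $n$ vertices in which any $e$ distinct edges span more than $v$ vertices. An edge-coloring of a graph is {\it proper} if each color class is a matching, and a subgraph is {\it rainbow} if its edges have pairwise distinct colors. We write $[n]=\{1,\ldots,n\}$, and all logarithms are natural.

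The central open question about $f_r(n,v,e)$ is the following.

\begin{conjecture}[see \cite{BES,AS}]\label{conj:BES}
For fixed integers $r>k\ge2$ and $e\ge3$,
$$n^{k-o(1)}<f_r(n,e(r-k)+k+1,e)=o(n^k).$$
\end{conjecture}

The case $(r,k,e)=(3,2,3)$ is the $(6,3)$-theorem \cite{RS}, and the conjecture is known for $e=3$ and all $r>k\ge 2$ \cite{AS}. For general parameters, Shangguan and Tamo \cite{ST} proved the lower bound $\Omega(n^{k-\frac1{e-1}}(\log n)^{\frac1{e-1}})$. For $r=3$ and $k=2$ the conjectured lower bound has been established for all $e\le11$ \cite{RS,AS,GS,KSW}, and approximate forms of the upper bound can be found in \cite{CGLS,JMMS}. However, for these $r$ and $k$ the upper bound itself is open for every $e\ge4$. The first open case, $f_3(n,7,4)=o(n^2)$, is the {\it $(7,4)$-conjecture}.

A linear $3$-partite $3$-graph is the same thing as a properly edge-colored bipartite graph, with one of the three parts serving as the set of colors. In this language the $(6,3)$-theorem concerns colorings whose color classes are induced matchings, and the $(7,4)$-conjecture leads to a weaker requirement. Following Gy\'arf\'as and S\'ark\"ozy \cite{GyS} (see also \cite{GMRS}), call a proper edge-coloring a {\it B-coloring} if all $4$-cycles are rainbow. Let $b(n)$ be the maximum number of edges of an $n$-vertex graph that has a B-coloring with at most $n$ colors. A standard argument, recalled in Subsection \ref{sec:apex}, gives
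\begin{equation}\label{eq:reduction}
f_3(n,7,4)=O(b(n)).
\end{equation}
Thus the $(7,4)$-conjecture would follow from a positive answer to the next question, which originates in the 1989 paper of Burr, Erd\H{o}s, Graham and S\'os on maximal anti-Ramsey graphs.

\begin{problem}[see \cite{BEGS,GyS}]\label{prob:BEGS}
Is it true that $b(n)=o(n^2)$?
\end{problem}

To our knowledge, the published lower bounds on $b(n)$ all come from Behrend-type constructions and have the form
\begin{equation}\label{eq:old}
b(n)\ge n^2\exp\big(-O(\sqrt{\log n})\big).
\end{equation}
The recent improvement of Behrend's construction by Elsholtz, Hunter, Proske and Sauermann \cite{EHPS} affects only the implied constant in \eqref{eq:old}. Moreover, sets without three-term progressions and sets without corners, which are the usual sources of such graphs, have density at most $\exp(-(\log n)^{\Omega(1)})$ by the theorems of Kelley and Meka \cite{KM} and of Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS}. Our main result therefore goes beyond anything that those two sources can give.

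\begin{theorem}\label{thm:main}
For every sufficiently large $n$, there is a bipartite graph with $n$ vertices and
$$\Omega\left(n^2\Big(\frac{\log\log n}{\log n}\Big)^{7}\right)$$
edges which has a B-coloring with at most $n$ colors. In particular, $b(n)\ge n^2/(\log n)^7$ for all sufficiently large $n$.
\end{theorem}

Suppose that the answer to Problem \ref{prob:BEGS} is positive, so that $b(n)\le\delta n^2$ for all $n\ge n_0(\delta)$. The bound \eqref{eq:old} only shows that $n_0(\delta)\ge\exp(\Omega(\log^2(1/\delta)))$, whereas Theorem \ref{thm:main} gives
$$n_0(\delta)\ge\exp\big(\Omega(\delta^{-1/7})\big).$$
So no solution of Problem \ref{prob:BEGS} can have quasi-polynomial bounds.

Several ingredients of the proof are known. The restriction of a quadratic function to one level set is Behrend's idea \cite{Behrend}. Matchings formed by short translations of a high-dimensional box appear in the work of Fischer et al.\ \cite{FLNRRS}, distance conditions were used by Alon, Moitra and Sudakov \cite{AMS}, and random point sets by Gowers and Janzer \cite{GJ}. The new ingredient is the use of nearly skew-symmetric maps, which removes the loss that is exponential in the dimension.

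Theorem \ref{thm:main} does not settle Problem \ref{prob:BEGS}, and it does not improve the lower bound on $f_3(n,7,4)$ itself. A linear $3$-partite $3$-graph can contain four edges on at most seven vertices in three symmetric ways, and our construction excludes one of them. This leaves the following question.

\begin{problem}
Is there a constant $C$ such that $f_3(n,7,4)\ge n^2/(\log n)^C$ for all sufficiently large $n$?
\end{problem}

Section \ref{sec:proof} is devoted to the proof of Theorem \ref{thm:main}. In Section \ref{sec:applications} we derive its consequences for maximal anti-Ramsey functions and for $3$-graphs.

\section{Proof of the main result}\label{sec:proof}

\noindent We begin with an outline. In a Behrend-type graph the vertices are points of $\R^d$, and a color class joins $y$ to $y+t$ for a fixed vector $t$. If $t$ is about as long as $y$, then only a $2^{-\Omega(d)}$ fraction of the points $y+t$ stay in the region occupied by the vertices. If $t$ is much shorter, then only nearby points are joined, and the graph is sparse. We keep $t$ short, but join $y$ to a point close to
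$$Jy+\ep y+t,$$
where $J$ is taken from a list of random skew-symmetric orthogonal matrices. These matrices spread the edges over a $d^{-O(1)}$ fraction of all pairs.

Two edges of the same color are prevented from lying on a $4$-cycle in two ways. If they are far apart, we use the inner product of the endpoints of an edge. In its alternating sum around the cycle, $J$ cancels by skew-symmetry and $\ep y$ leaves a positive term. If they are close together, then all four edges of the cycle must come from the same matrix $J$, and Behrend's argument applies.

Let $|\cdot|$ and $\ip{\cdot}{\cdot}$ denote the Euclidean norm and inner product on $\R^d$, and let $B(c,s)$ be the closed ball with center $c$ and radius $s$. For even $d$, let $J_0$ be the $d\times d$ block diagonal matrix with blocks $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. By a {\it random skew rotation} we mean the matrix $J=UJ_0U^T$, where $U$ is chosen according to the Haar probability measure on the orthogonal group $O(d)$. Thus $J^T=-J$ and $J^TJ=I$. We need one estimate for such matrices.

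\begin{lemma}\label{lem:cap}
Let $d\ge4$ be even and let $J$ be a random skew rotation of $\R^d$. For all $y,c\in\R^d$ and $0<s<|y|$,
$$\Pr[Jy\in B(c,s)]\le\big(s/|y|\big)^{d-2}.$$
\end{lemma}

\begin{proof}
By scaling we may assume that $|y|=1$. Then $Jy$ lies on the unit sphere $\Sigma$ of the $(d-1)$-dimensional space $y^\perp$. If $V\in O(d)$ fixes $y$, then $V(Jy)=(VJV^T)y$ has the same distribution as $Jy$. Hence $Jy$ is uniformly distributed on $\Sigma$.

Replacing $c$ by its orthogonal projection to $y^\perp$ does not increase its distance to any point of $\Sigma$, so we may assume that $c\in y^\perp$. We may also assume that $c\ne0$, since otherwise the probability is zero. Let $w\in\Sigma\cap B(c,s)$. The angle between $w$ and $c$ is acute because $s<1$, and the distance from $w$ to the line $\R c$ is at most $s$. So this angle is at most $\arcsin s$. The angle $\theta$ between $c$ and a uniform point of $\Sigma$ has density proportional to $\sin^{d-3}\theta$ on $[0,\pi]$. Substituting $\sin\theta=sx$, we get
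$$\int_0^{\arcsin s}\sin^{d-3}\theta\,{\rm d}\theta
=s^{d-2}\int_0^1\frac{x^{d-3}\,{\rm d}x}{\sqrt{1-s^2x^2}}
\le s^{d-2}\int_0^1\frac{x^{d-3}\,{\rm d}x}{\sqrt{1-x^2}}
=s^{d-2}\int_0^{\pi/2}\sin^{d-3}\theta\,{\rm d}\theta,$$
and the lemma follows.
\end{proof}

We will also use the elementary inequalities $(1+x/d)^d\le3^x$ for $x\ge0$, and $1-p\ge4^{-p}$ for $0\le p\le\frac12$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $n$ be sufficiently large and put $N=\lfloor n/2\rfloor$. Let $d$ be the largest even integer with $d^{2d}\le N$, so that $d=\Theta(\log n/\log\log n)$. Set
$$\ep=d^{-1/2},\qquad \rho=N^{-1/d},\qquad m=\ep^{-(d-2)}=d^{d/2-1},\qquad \ell=\big\lfloor(\ep/\rho)^d\big\rfloor.$$
From $d^{2d}\le N<(d+2)^{2(d+2)}$ and $m(\ep/\rho)^d=N/d$ we obtain
\begin{equation}\label{eq:parameters}
\frac1{2d^2}\le\rho\le\frac1{d^2}\le\frac{\ep}{d}\qquad\text{and}\qquad\frac N{2d}\le m\ell\le\frac Nd.
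\end{equation}

Let $S=\{y\in\R^d:1-1/d\le|y|\le1\}$. Since $(1-1/d)^d\le\frac12$, the shell $S$ has at least half the volume of the unit ball. Hence a uniform random point $y$ of $S$ satisfies
\begin{equation}\label{eq:shell}
\Pr[y\in B(c,s)]\le2s^d\qquad\text{for all $c\in\R^d$ and $s>0$.}
\end{equation}
Choose all of the following objects independently:
\begin{itemize}
\item points $y_i$, $i\in[N]$, uniformly from $S$;
\item points $z_j$, $j\in[N]$, uniformly from $B(0,1+2/d)$;
\item random skew rotations $J_a$, $a\in[m]$;
\item vectors $t_{ah}$, $(a,h)\in[m]\times[\ell]$, uniformly from $\ep S$.
\end{itemize}
Define $P_a=J_a+\ep I$ and $\phi_{ah}(y)=P_ay+t_{ah}$. As $J_a$ is skew-symmetric and orthogonal, every $u\in\R^d$ satisfies
\begin{equation}\label{eq:P}
\ip{u}{P_au}=\ep|u|^2\qquad\text{and}\qquad|P_au|^2=(1+1/d)|u|^2.
\end{equation}

We say that a quadruple $(a,h,i,j)\in[m]\times[\ell]\times[N]\times[N]$ is {\it good} if
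\begin{itemize}
\item[(G1)] $|\phi_{ah}(y_i)-z_j|\le\rho$;
\item[(G2)] $|\phi_{ah}(y_i)-z_{j'}|>(1+1/d)\rho$ for every $j'\ne j$;
\item[(G3)] $|\phi_{ah}(y_{i'})-z_j|>\rho$ for every $i'\ne i$;
\item[(G4)] $|\phi_{ah'}(y_i)-z_j|>\rho$ for every $h'\ne h$;
\item[(G5)] $|P_{a'}y_i-z_j|>(1+5/d)\ep$ for every $a'\ne a$.
\end{itemize}

We claim that each quadruple is good with probability $\Omega(1/N)$. The distribution of $t_{ah}$ is symmetric about the origin, so $\ip{P_ay_i}{t_{ah}}\le0$ with probability at least $\frac12$. In that case \eqref{eq:P} gives
$$|\phi_{ah}(y_i)|^2\le|P_ay_i|^2+|t_{ah}|^2\le1+2/d\le(1+1/d)^2,$$
so the ball $B(\phi_{ah}(y_i),\rho)$ is contained in $B(0,1+2/d)$. Consequently,
\begin{equation}\label{eq:G1}
\Pr[\text{(G1)}]\ge\frac12\cdot\frac{\rho^d}{(1+2/d)^d}\ge\frac1{18N}.
\end{equation}

Now fix any values of $J_a,t_{ah},y_i,z_j$ for which (G1) holds. Each of the inequalities in (G2)--(G5) involves exactly one further random object, namely $z_{j'}$, $y_{i'}$, $t_{ah'}$ or $J_{a'}$, and different inequalities involve different objects. They are therefore conditionally independent. Their failure probabilities are bounded as follows.
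\begin{itemize}
\item An inequality in (G2) fails when $z_{j'}$ lies in a given ball of radius $(1+1/d)\rho$. This has probability at most $(1+1/d)^d\rho^d\le3/N$.
\item By \eqref{eq:P}, an inequality in (G3) fails when $y_{i'}$ lies in a given ball of radius at most $\rho$. By \eqref{eq:shell}, this has probability at most $2\rho^d=2/N$.
\item An inequality in (G4) fails when $t_{ah'}$ lies in a given ball of radius $\rho$. By \eqref{eq:shell}, this has probability at most $2(\rho/\ep)^d\le2/\ell$.
\item An inequality in (G5) fails when $J_{a'}y_i\in B(z_j-\ep y_i,(1+5/d)\ep)$. By Lemma \ref{lem:cap}, this has probability at most
$$\Big(\frac{(1+5/d)\ep}{1-1/d}\Big)^{d-2}\le\Big(1+\frac5d\Big)^{d}\Big(1+\frac1{d-1}\Big)^{d-1}\ep^{d-2}\le\frac{3^6}m.$$
\end{itemize}
The four conditions consist of fewer than $N$, $N$, $\ell$ and $m$ inequalities, respectively. So they all hold with conditional probability at least $4^{-(3+2+2+3^6)}$, which is an absolute constant. Together with \eqref{eq:G1}, this proves the claim.

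By the claim and \eqref{eq:parameters}, the expected number of good quadruples is $\Omega(m\ell N)=\Omega(N^2/d)$. Fix an outcome with at least the expected number. Let $G_0$ be the bipartite graph whose left and right sides are two copies of $[N]$, and which has, for each good quadruple $(a,h,i,j)$, an edge $ij$ of color $(a,h)$ from the left vertex $i$ to the right vertex $j$. This graph has the following properties:
\begin{itemize}
\item[(i)] if $ij$ has color $(a,h)$, then $(1-2/d)\ep\le|P_ay_i-z_j|\le(1+1/d)\ep$;
\item[(ii)] each pair $(i,j)$ belongs to at most one good quadruple, so $G_0$ is a simple graph with $\Omega(N^2/d)$ edges;
\item[(iii)] the coloring is proper and uses at most $m\ell\le n$ colors.
\end{itemize}
Property (i) follows from (G1), since $(1-1/d)\ep\le|t_{ah}|\le\ep$ and $\rho\le\ep/d$. For (ii), suppose that $(a,h,i,j)$ and $(a',h',i,j)$ are both good. Then (i) for the second quadruple and (G5) for the first give $a'=a$, after which (G1) and (G4) give $h'=h$. Finally, two edges of the same color cannot share a left vertex by (G1) and (G2), and they cannot share a right vertex by (G1) and (G3). This proves (iii).

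Next we pass to a subgraph of $G_0$. For an edge $ij$ of color $(a,h)$, define
$$F(ij)=\ip{y_i}{z_j}\qquad\text{and}\qquad Q(ij)=|P_ay_i-z_j|^2.$$
By \eqref{eq:P} we have $F(ij)=\ep|y_i|^2+\ip{y_i}{z_j-P_ay_i}$. Hence (i) shows that
$$F(ij)\in[-3\ep,3\ep]\qquad\text{and}\qquad Q(ij)\in\Big[\frac1d-\frac4{d^2},\ \frac1d+\frac3{d^2}\Big].$$
Cover the first range by $\lceil6\ep^2/\rho^2\rceil$ intervals of length $\rho^2/\ep$, and the second by $\lceil7/(d\rho^2)\rceil$ intervals of length $\rho^2/d$. By \eqref{eq:parameters}, both numbers are $O(d^3)$. The pigeonhole principle yields a spanning subgraph $G$ of $G_0$ with $\Omega(N^2/d^7)$ edges, any two edges $g,g'$ of which satisfy
\begin{equation}\label{eq:windows}
|F(g)-F(g')|\le\frac{\rho^2}{\ep}\qquad\text{and}\qquad|Q(g)-Q(g')|\le\frac{\rho^2}d.
\end{equation}

It remains to show that every $4$-cycle of $G$ is rainbow. Suppose that some $4$-cycle is not. By (iii), two opposite edges of the cycle have the same color. So there are $i\ne i'$ and $j\ne j'$ such that $ij,i'j',ij',i'j$ are edges of $G$, and $ij$ and $i'j'$ have a common color $(a,h)$. Put
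$$u=y_i-y_{i'},\qquad w=z_j-z_{j'},\qquad p=\phi_{ah}(y_i),\qquad p'=\phi_{ah}(y_{i'}).$$
Then $p-p'=P_au$, and (G1) gives $|w-P_au|\le2\rho$. By \eqref{eq:windows} and \eqref{eq:P},
$$\frac{2\rho^2}{\ep}\ge F(ij)+F(i'j')-F(ij')-F(i'j)=\ip{u}{w}\ge|u|\big(\ep|u|-2\rho\big).$$
If $|u|\ge3\rho/\ep$, then the right-hand side is at least $3\rho^2/\ep$, which is impossible. As $\rho\le d^{-2}=\ep^2/d$, it follows that
$$|u|<\frac{3\rho}{\ep}\le\frac{3\ep}d,\qquad\text{and hence}\qquad|P_au|\le\frac{4\ep}d.$$

Applying (i) to the edge $i'j'$, we now get
$$|P_ay_i-z_{j'}|\le|P_ay_{i'}-z_{j'}|+|P_au|\le(1+5/d)\ep.$$
If the color of $ij'$ had a first coordinate other than $a$, this would contradict (G5) for the good quadruple that defines $ij'$. Hence its first coordinate is $a$, and by symmetry the same holds for $i'j$. Thus $Q$ is computed with the same matrix $P_a$ on all four edges of the cycle. Expanding the squares gives
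\begin{align*}
Q(ij')+Q(i'j)-Q(ij)-Q(i'j')&=2\ip{P_au}{w}=2\ip{p-p'}{z_j-z_{j'}}\\
&=|p-z_{j'}|^2+|p'-z_j|^2-|p-z_j|^2-|p'-z_{j'}|^2\\
&>2(1+1/d)^2\rho^2-2\rho^2>\frac{4\rho^2}d,
\end{align*}
where the last line uses (G1) and (G2) for $(a,h,i,j)$ and $(a,h,i',j')$. But the left-hand side is at most $2\rho^2/d$ by \eqref{eq:windows}, a contradiction.

The coloring of $G$ is therefore a B-coloring with at most $n$ colors. After adding an isolated vertex if $n$ is odd, $G$ has $n$ vertices and $\Omega(N^2/d^7)=\Omega(n^2(\log\log n/\log n)^7)$ edges.
\end{proof}

We have not tried to optimize the exponent $7$.

\section{Applications to two extremal problems}\label{sec:applications}

\noindent We now return to the two settings from which Problem \ref{prob:BEGS} arose.

\subsection{Maximal anti-Ramsey functions of complete bipartite graphs}

\noindent For a graph $L$, Burr, Erd\H{o}s, Graham and S\'os \cite{BEGS} defined $\chi_S(n,M,L)$ to be the least $q$ such that some graph with $n$ vertices and $M$ edges has a $q$-edge-coloring in which every copy of $L$ is rainbow. They asked whether $\chi_S(n,\lceil\delta n^2\rceil,L)/n\to\infty$ for fixed $\delta>0$ whenever $L$ is a connected bipartite graph other than a star. Using the regularity lemma, S\'ark\"ozy and Selkow \cite{SS} proved this for all such $L$ that are not complete bipartite. For the remaining graphs, Theorem \ref{thm:main} shows that $n$ colors suffice as soon as the density is allowed to decay polylogarithmically.

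\begin{proposition}\label{prop:antiramsey}
For all sufficiently large $n$ and all integers $s,t\ge2$,
$$\chi_S\big(n,\lceil n^2/(\log n)^7\rceil,K_{s,t}\big)\le n.$$
Moreover, a single colored graph works for all $s$ and $t$.
\end{proposition}

\begin{proof}
Take a spanning subgraph of the graph of Theorem \ref{thm:main} with exactly $\lceil n^2/(\log n)^7\rceil$ edges, and keep its B-coloring. Any two edges of a copy of $K_{s,t}$ either share a vertex or lie on a common $4$-cycle. In both cases they have different colors.
\end{proof}

\subsection{$(7,4)$-configurations with a prescribed apex}\label{sec:apex}

\noindent A {\it $(7,4)$-configuration} is a set of four edges of a $3$-graph that span at most seven vertices. In a $3$-partite $3$-graph, we call a vertex $x$ an {\it apex} of such a configuration if the four edges can be written as
\begin{equation}\label{eq:apex}
\{x,y,z\},\qquad\{x,y',z'\},\qquad\{x_1,y,z'\},\qquad\{x_2,y',z\},
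\end{equation}
where $y\ne y'$ lie in one part and $z\ne z'$ lie in another. Here $x_1=x_2$ is allowed. The following observation is standard, and we include its proof for completeness.

\begin{lemma}\label{lem:apex}
In a linear $3$-partite $3$-graph, every $(7,4)$-configuration has an apex.
\end{lemma}

\begin{proof}
Suppose first that a vertex $x$ lies in three of the four edges. By linearity these three edges already span seven vertices, and $x$ is the only one of the seven in its part. The fourth edge must then contain $x$ and two more of these vertices, contradicting linearity.

So every vertex lies in at most two of the edges, and the number of vertices is $12$ minus the number of intersecting pairs of edges. Hence at least five of the six pairs intersect, and there are two edges $\{x,y,z\}$ and $\{x,y',z'\}$ which meet each other and both of the other edges. Here the names are chosen so that $y$ and $y'$ lie in the same part. Each of the other two edges avoids $x$, so it contains $\{y,z'\}$ or $\{y',z\}$. By linearity they do not contain the same pair, which gives \eqref{eq:apex}.
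\end{proof}

Let $\mathcal H$ be a linear $3$-partite $3$-graph with parts $X,Y,Z$. Form a bipartite graph on $Y\cup Z$ by turning each $\{x,y,z\}\in\mathcal H$ into an edge $yz$ of color $x$. The coloring is proper, and every properly colored bipartite graph arises in this way. By \eqref{eq:apex}, it is a B-coloring if and only if no $(7,4)$-configuration of $\mathcal H$ has an apex in $X$.

This also proves \eqref{eq:reduction}. In a $3$-graph with no $(7,4)$-configuration, each edge shares two vertices with at most two other edges, so at least a third of the edges form a linear $3$-graph. A random partition of the vertices then gives a $3$-partite subhypergraph with at least $2/9$ of these edges. Therefore $b(n)\ge\frac2{27}f_3(n,7,4)$.

By the same reduction and Lemma \ref{lem:apex}, the $(7,4)$-conjecture says precisely that forbidding an apex in each of $X$, $Y$ and $Z$ forces a linear $3$-partite $3$-graph to have $o(n^2)$ edges. Forbidding it in one part costs at most a polylogarithmic factor.

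\begin{proposition}\label{prop:onesided}
For every sufficiently large $n$, there is a linear $3$-partite $3$-graph with parts $X,Y,Z$, with $n$ vertices in total and
$$\Omega\left(n^2\Big(\frac{\log\log n}{\log n}\Big)^{7}\right)$$
edges, in which no $(7,4)$-configuration has an apex in $X$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:main} with $\lfloor n/2\rfloor$ in place of $n$. Let $Y$ and $Z$ be the two sides of the graph, let $X$ be a set of $\lceil n/2\rceil$ colors that includes all those used, and apply the correspondence above.
\end{proof}

\end{document}
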